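\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Hb}{{\mathbb H}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The variational principle on noncompact spaces]{The variational principle for actions of sofic groups on noncompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Kerr--Li variational principle for sofic entropy from compact to $\sigma$-compact metrizable spaces. The topological entropy of a noncompact system is taken to be the infimum of the entropies of the compact systems into which it has an equivariant Borel embedding. We prove that this is the supremum of the entropies of the invariant probability measures, provided that one of these measures has microstates along the sofic approximation sequence. After discarding a set which is null for every invariant measure, the infimum is attained. This yields a converse to the variational principle for ergodic actions. Neither hypothesis can be dropped. In particular, the variational principle fails for an action of a free group on a Polish space.
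\end{abstract}

\maketitle

\section{Introduction}

Building on Lewis Bowen's entropy for measure-preserving actions \cite{Bow10}, Kerr and Li defined topological entropy for continuous actions of a countable sofic group $G$ on a compact metrizable space $X$ and proved the variational principle
\begin{equation}\label{E-vp}
h_\Sigma (X,G) = \sup_{\mu\in M_G (X)} h_{\Sigma ,\mu} (X,G),
\end{equation}
where $\Sigma$ is a sofic approximation sequence and $M_G(X)$ is the set of invariant Borel probability measures \cite[Thm.\ 6.1]{KL11}. Their theorem has been extended to pressure by Chung \cite{Chu13}, to open covers by Zhang \cite{Zha12}, and to locally compact acting groups by Bowen \cite{Bow23}. In each of these results $X$ is compact. The right side of \eqref{E-vp}, however, makes sense for every Borel action, and Hayes has shown that measure entropy can be computed directly on a Polish space \cite{Hay18}.

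For a single homeomorphism of a noncompact space, the usual separated set formula depends on the metric and may count orbits that no invariant measure sees. One therefore minimizes over the auxiliary structure (see \cite{HNP08} for a comparison of definitions). Handel and Kitchens showed that the infimum over metrics satisfies the variational principle on locally compact spaces, though not on all spaces \cite{HK95}. Hochman showed that an aperiodic Borel automorphism embeds, off a set which is null for all invariant measures, into any mixing shift of finite type whose entropy exceeds the supremum of its measure entropies \cite{Hoc13}. Following this lead, we define $h_\Sigma(X,G)$ for noncompact $X$ as the infimum of the entropies of the compact systems into which $X$ admits an equivariant Borel injection. This definition makes no reference to measures, and it returns the usual value when $X$ is compact.

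Our main result, Theorem~\ref{T-variational}, is that \eqref{E-vp} holds for every continuous action of a countably infinite sofic group on a $\sigma$-compact metrizable space, provided that some invariant measure has microstates along $\Sigma$. There is no assumption of freeness, expansiveness, finite dimensionality, or local compactness. The proviso is automatic if the action has a fixed point, or if $G$ is amenable and an invariant measure exists. When $\Sigma$ arises from finite quotients or consists of expanders, it is enough that the right side of \eqref{E-vp} differ from $-\infty$.

Theorem~\ref{T-attained} adds that, after discarding a set which is null for every invariant measure, the infimum is attained by a compact system which does not depend on $\Sigma$. This gives a converse to the Kerr--Li theorem: the entropy of an ergodic action with microstates along $\Sigma$ is the minimum of the topological entropies of the compact systems which carry it (Corollary~\ref{C-converse}). For free actions of amenable groups this converse is a consequence of the Jewett--Krieger theorem \cite{Wei25}.

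The classical embedding arguments recode orbits along Rokhlin towers, and they use that entropy is affine and does not increase under factors. None of this is available for sofic groups, and we do not recode at all. Instead we attach to each point a label which records how its orbit meets a compact subset of $X$. A limit point whose label has disappeared is sent to a fixed point at infinity, while a surviving label certifies that the limit still lies in $X$. Apart from the fixed point, which has to be dealt with separately, the labels are the only source of additional entropy. Sparse labels make their contribution small, and almost superharmonic labels make it zero. The compact case of \eqref{E-vp} is used in the proofs.

In view of Hochman's theorem one would like \eqref{E-vp} to hold for all Borel actions, at least off a null set. This is false. Theorem~\ref{T-Polish} gives an action of the free group of rank two on a Polish space, with a fixed point, for which the two sides differ however null sets are discarded.

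Section~\ref{S-top} sets up the definitions. In Section~\ref{S-fixed} we study the effect of adjoining a fixed point, which can increase sofic entropy. The variational principle is proved in Section~\ref{S-variational}, and the attainment of the infimum in Section~\ref{S-minimal}. Section~\ref{S-free} contains the Polish counterexample, an example showing that the proviso on microstates is needed, and the cases we have not been able to settle.

We close the introduction by fixing notation. The group $G$ is always countably infinite and sofic, with identity $e$. We fix a sofic approximation sequence $\Sigma=\{\sigma_i:G\to\Sym(d_i)\}_{i=1}^\infty$, that is, a sequence of maps which is asymptotically multiplicative and asymptotically free in the normalized Hamming metric. The uniform probability measure on a finite set is written $\zeta$. The Shannon entropy of a probability vector $\nu$ is $H(\nu)$, and $H(t)$ means $H(t,1-t)$.

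A {\it $G$-space} is a separable metrizable space with a continuous action of $G$. On a product $K^G$ the action is $(sy)_g=y_{s^{-1}g}$. We write $\Hb=[0,1]^\Nb$, and $\bar\Nb$ for the one-point compactification of $\Nb$ with the trivial action. Every $G$-space embeds equivariantly and homeomorphically into $\Hb^G$. A $G$-space $X$ is {\it standard} if it is an invariant Borel subset of a compact $G$-space, which we denote by $\bar X$. All $\sigma$-compact and all Polish $G$-spaces are standard. An invariant Borel set $X_0\subseteq X$ is {\it full} if $\mu(X_0)=1$ for every $\mu\in M_G(X)$. Finally, $X^+=X\sqcup\{*\}$ denotes $X$ with an isolated fixed point adjoined.

\section{Topological entropy}\label{S-top}

We first recall the compact case. Let $Y$ be a compact $G$-space with a compatible metric $\rho\le1$, and let $M(Y)$ be its space of Borel probability measures. For maps $\varphi,\psi:\{1,\dots,d\}\to Y$ put
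\[
\rho_1(\varphi,\psi)=\frac1d\sum_{a=1}^d\rho(\varphi(a),\psi(a)).
\]
For a set $\Omega$ of such maps, $N_\eps(\Omega)$ is the largest cardinality of a subset whose distinct elements are at $\rho_1$-distance at least $\eps$. Given an open set $U\subseteq M(Y)$, a finite set $F\subseteq G$, and $\delta>0$, let $\Map(U,F,\delta,\sigma)$ be the set of all $\varphi$ such that $\varphi_*\zeta\in U$ and $\rho_1(\varphi\circ\sigma_s,s\varphi)<\delta$ for all $s\in F$. We omit $U$ when $U=M(Y)$. For a compact set $K\subseteq M(Y)$ put
\[
h_\Sigma^\eps(K)=\inf_{U\supseteq K}\,\inf_{F,\delta}\,\limsup_{i\to\infty}\frac1{d_i}\log N_\eps(\Map(U,F,\delta,\sigma_i)).
\]
Then $h_\Sigma(Y,G)=\sup_{\eps>0} h^\eps_\Sigma(M(Y))$, and $h_{\Sigma,\mu}(Y,G)=\sup_{\eps>0} h^\eps_\Sigma(\{\mu\})$ for $\mu\in M_G(Y)$ \cite[Props.\ 2.4 and 3.4]{KL13a}. The reference uses the $\ell^2$ average of $\rho$, which is uniformly equivalent to $\rho_1$. Measure entropy depends only on the isomorphism class of the measure-preserving action \cite{KL11}, and we often abbreviate it to $h_{\Sigma,\mu}$. Since $N_\eps$ is subadditive on unions, passing to a finite subcover of $K$ gives
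\begin{equation}\label{E-cover}
h^\eps_\Sigma(K)=\sup_{\mu\in K}h^\eps_\Sigma(\{\mu\}).
\end{equation}

A sequence of maps $\varphi_i:\{1,\dots,d_i\}\to Y$ is {\it asymptotically equivariant} if $\rho_1(\varphi_i\circ\sigma_{i,s},s\varphi_i)\to0$ for every $s\in G$. It is a {\it microstate sequence} for $\mu$ if moreover $(\varphi_i)_*\zeta\to\mu$. Thus $h_{\Sigma,\mu}\ne-\infty$ exactly when $\mu$ has a microstate sequence along some subsequence of $\Sigma$. We say that $\mu$ is {\it $\Sigma$-sofic} if it has one along all of $\Sigma$. Equivalently, $h_{\Sigma',\mu}\neq-\infty$ for every subsequence $\Sigma'$, so this too depends only on the measure-preserving action. If $G$ is amenable then every invariant measure is $\Sigma$-sofic, as sofic entropy agrees with classical entropy \cite{KL13a}.

We will use the following known facts.
\begin{enumerate}
\item[(E1)] The formula \eqref{E-vp} holds for compact $G$-spaces \cite[Thm.\ 6.1]{KL11}.
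\item[(E2)] If $A$ is finite and $\mu\in M_G(A^G)$, then $h_{\Sigma,\mu}$ is at most the Shannon entropy of the coordinate at $e$ \cite{Bow10}.
\item[(E3)] If $D$ is a compact distal $G$-space, then $h_\Sigma(D,G)\le0$ \cite[Sect.\ 8]{KL13b}.
\end{enumerate}
Here distal means that $\inf_{s\in G}\rho(sx,sy)>0$ whenever $x\ne y$. This holds if all orbits are finite, and it passes to countable products and finite disjoint unions.

\begin{definition}\label{D-entropy}
A {\it model} for a standard $G$-space $X$ is a compact $G$-space $Y$ for which there is an equivariant Borel injection $X\to Y$. We define $h_\Sigma(X,G)$ to be the infimum of $h_\Sigma(Y,G)$ over all models $Y$ for $X$. We also put
\[
h^*_\Sigma(X)=\sup_{\mu\in M_G(X)}h_{\Sigma,\mu}(X,G),
\]
with $\sup\emptyset=-\infty$.
\end{definition}

An equivariant Borel injection defined on a full set carries each invariant measure to an isomorphic one. Hence by (E1),
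\begin{equation}\label{E-easy}
h^*_\Sigma(X)\le h_\Sigma(X_0,G)\quad\text{for every full set }X_0\subseteq X.
\end{equation}
In particular Definition~\ref{D-entropy} gives the usual value when $X$ is compact.

\begin{remark}
In the language of \cite{KL11}, $h_\Sigma(X,G)$ is the infimum of the entropies of those sequences of bounded Borel functions on $X$ whose translates separate points, each entropy being computed in the invariant unital $C^*$-algebra that the sequence generates.
\end{remark}

Homeomorphic embeddings would be too restrictive in Definition~\ref{D-entropy}, even for the integers (compare \cite{HK95}).

\begin{example}
Let $X\subseteq[0,1]^\Zb$ be the $\sigma$-compact space of finitely supported sequences, with the left shift $T$. Its only invariant probability measure is the point mass at $0$. Let $Y$ be a compact $\Zb$-space containing $X$ as an invariant subspace. Choose a real $f\in C(Y)$ with $f(x)=x_0$ on the arc of sequences supported at $0$. By compactness of this arc there is an $N$ such that $|f(x)-x_0|<1/4$ whenever $x\in X$ vanishes at all $n$ with $0<|n|<N$. For $t\in[0,1]^m$ let $x(t)$ have the entry $t_j$ at $jN$ and zeros elsewhere. The map $t\mapsto(f(T^{jN}x(t)))_{j=1}^m$ moves each coordinate by less than $1/4$, so by Brouwer's theorem its image contains $[1/4,3/4]^m$. Thus the entropy of $Y$ is at least $N^{-1}\log\ell$ for every $\ell\in\Nb$, and so it is infinite.
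\end{example}

All of our upper bounds will pass through the following estimate.

\begin{lemma}\label{L-joining}
Let $X$ be a standard $G$-space, $A$ a finite set, and $D$ a compact distal $G$-space. Let $\nu\in M_G(X\times A^G\times D)$, and let $\nu_e$ be the distribution of the coordinate at $e$ in $A^G$. Then $h_{\Sigma,\nu}\le h^*_\Sigma(X)+H(\nu_e)$.
\end{lemma}

\begin{proof}
We may assume that $h_{\Sigma,\nu}\ne-\infty$. Give $\bar X\times A^G\times D$ the maximum metric. The three components of a map in $\Map(U,F,\delta,\sigma_i)$ satisfy the same equivariance bounds, and their empirical measures are close to the marginals of $\nu$ when $U$ is a small neighbourhood of $\nu$. Two maps whose respective components lie within $\eps$ of common centres are at distance less than $6\eps$. Hence $h^{6\eps}_\Sigma(\{\nu\})$ is at most the sum of the entropies of the three marginals. Now apply (E1), (E2), and (E3).
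\end{proof}

\section{Adjoining a fixed point}\label{S-fixed}

In this section $X$ is a standard $G$-space. The models we construct will contain an extra fixed point. This is not harmless. It may happen that a measure on $X$ can be modelled on one half of a sofic approximation while nothing in $X$ can be modelled on the other half, and then a fixed point creates new entropy (see Example~\ref{Ex-proviso}). We give conditions under which this does not occur. Give $\bar X^+$ the metric in which $*$ is at distance $1$ from every other point.

\begin{lemma}\label{L-filling}
If some $\mu_0\in M_G(X)$ is $\Sigma$-sofic, then $h^*_\Sigma(X^+)=h^*_\Sigma(X)$.
\end{lemma}

\begin{proof}
Let $\nu\in M_G(X^+)$. We must show that $h_{\Sigma,\nu}\le h^*_\Sigma(X)$. Let $K$ be the set of measures $\nu|_X+\lambda$, where $\lambda$ is an invariant positive measure on $\bar X$ with $\lambda\le\mu_0$ and $\lambda(\bar X)=\nu(\{*\})$. This is a compact subset of $M(\bar X)$, and it is contained in $M_G(X)$.

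Fix a microstate sequence $\{\psi_i\}$ for $\mu_0$ in $\bar X$. Given $\varphi:\{1,\dots,d_i\}\to\bar X^+$, let $\varphi'$ be the map into $\bar X$ which agrees with $\psi_i$ on $\varphi^{-1}(*)$ and with $\varphi$ elsewhere. Let $\varphi''$ be the indicator function of $\varphi^{-1}(*)$, regarded as a map into the space $\{0,1\}$ with the trivial action. For any two such maps we have
\begin{equation}\label{E-distance}
\rho_1(\varphi,\tilde\varphi)\le\rho_1(\varphi',\tilde\varphi')+\rho_1(\varphi'',\tilde\varphi'').
\end{equation}

Suppose that $\{\varphi_i\}$ is a microstate sequence for $\nu$ along a subsequence of $\Sigma$, and put $B_i=\varphi_i^{-1}(*)$. Then $\zeta(B_i)\to\nu(\{*\})$, and $\zeta(\sigma_{i,s}(B_i)\triangle B_i)\to0$ for all $s\in G$. Hence $\{\varphi_i'\}$ and $\{\varphi_i''\}$ are asymptotically equivariant. In the decomposition
\[
(\varphi_i')_*\zeta=(\varphi_i)_*(\zeta|_{B_i^c})+(\psi_i)_*(\zeta|_{B_i})
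\]
the first term tends to $\nu|_X$, and every limit point of the second is invariant, is dominated by $\mu_0$, and has mass $\nu(\{*\})$. Thus all limit points of $(\varphi'_i)_*\zeta$ lie in $K$.

Arguing by contradiction, we deduce the following. For every open $U\supseteq K$ and all $F$ and $\delta$, there are a neighbourhood $U'$ of $\nu$ and $F'$ and $\delta'$ such that, for all large $i$, every $\varphi\in\Map(U',F',\delta',\sigma_i)$ satisfies $\varphi'\in\Map(U,F,\delta,\sigma_i)$ and $\varphi''\in\Map(F,\delta,\sigma_i)$. By \eqref{E-distance}, the number $N_{4\eps}$ for the first of these three sets is at most the product of the numbers $N_\eps$ for the other two. Using \eqref{E-cover} and (E3) we get
\[
h_\Sigma^{4\eps}(\{\nu\})\le h^\eps_\Sigma(K)+h_\Sigma(\{0,1\},G)\le h^*_\Sigma(X)
\]
for every $\eps>0$, as required.
\end{proof}

We say that $\Sigma$ {\it arises from finite quotients} if each $\sigma_i$ is the left translation action on a finite quotient group of $G$. We say that $\Sigma$ is {\it expanding} if there are a finite set $F\subseteq G$ and a $\kappa>0$ such that $\sum_{s\in F}|\sigma_{i,s}(B)\setminus B|\ge\kappa|B|$ whenever $|B|\le d_i/2$. For expanding $\Sigma$ it is well known that nonergodic measures have entropy $-\infty$. Indeed a nontrivial invariant set is clopen in a suitable compact realization, and its preimages under a microstate sequence would violate expansion. The use of right translations in the next proof follows \cite[Sect.\ 5]{KL13b}.

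\begin{lemma}\label{L-quotients}
If $\Sigma$ is expanding or arises from finite quotients, then $h^*_\Sigma(X^+)=\max(0,h^*_\Sigma(X))$.
\end{lemma}

\begin{proof}
The point mass at $*$ has entropy zero. In the expanding case only ergodic measures contribute to either side, and the lemma follows.

Suppose that $\Sigma$ arises from finite quotients. Let $\nu\in M_G(X^+)$ satisfy $t:=\nu(X)>0$ and $h_{\Sigma,\nu}\ne-\infty$, and let $\eps>0$. By a diagonal argument there is a subsequence $\Sigma'$ along which $\nu$ has a microstate sequence $\{\varphi_i\}$ and for which $h^\eps_{\Sigma''}(\{\nu\})= h^\eps_\Sigma(\{\nu\})$ for every subsequence $\Sigma''$ of $\Sigma'$.

Put $A_i=\varphi_i^{-1}(\bar X)$. We may assume that $\zeta(A_i)\ge t/2$. By averaging over the quotient group, every subset of it has at least the proportion $t/2$ of its points in some right translate of $A_i$. So we can recursively choose $r_{i,1},r_{i,2},\dots$ such that the sets $B_{i,k}=A_ir_{i,k}\setminus\bigcup_{j<k}A_ir_{i,j}$ satisfy
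\[
\zeta(B_{i,1}\cup\dots\cup B_{i,k})\ge1-(1-t/2)^k .
\]
Define $\psi_i(a)=\varphi_i(ar_{i,k}^{-1})$ for $a\in B_{i,k}$. Right translations commute with $\sigma_i$, so for each fixed $k$ the sets $B_{i,k}$ are asymptotically invariant. It follows that $\{\psi_i\}$ is asymptotically equivariant. Pass to a subsequence $\Sigma''$ along which, for each $k$, the measures $(\psi_i)_*(\zeta|_{B_{i,k}})$ converge to some $\lambda_k$. Then $\lambda_k\le\nu|_X$, and $(\psi_i)_*\zeta\to\sum_k\lambda_k$. Thus $\sum_k\lambda_k$ is a $\Sigma''$-sofic element of $M_G(X)$. By Lemma~\ref{L-filling},
\[
h^\eps_\Sigma(\{\nu\})\le h_{\Sigma'',\nu}\le h^*_{\Sigma''}(X)\le h^*_\Sigma(X).
\]
Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\section{The variational principle}\label{S-variational}

\begin{theorem}\label{T-variational}
Let a countably infinite sofic group $G$ act continuously on a $\sigma$-compact metrizable space $X$. Suppose that one of the following holds:
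\begin{enumerate}
\item[(i)] some measure in $M_G(X)$ is $\Sigma$-sofic;
\item[(ii)] $\Sigma$ is expanding or arises from finite quotients, and $h_{\Sigma,\mu}(X,G)\ne-\infty$ for some $\mu\in M_G(X)$.
\end{enumerate}
Then
\[
h_\Sigma(X,G)=\sup_{\mu\in M_G(X)}h_{\Sigma,\mu}(X,G).
\]
\end{theorem}

The main step needs neither (i) nor (ii).

\begin{proposition}\label{P-markers}
For every $\sigma$-compact $G$-space $X$ one has $h_\Sigma(X,G)\le h^*_\Sigma(X^+)$.
\end{proposition}

\begin{proof}
Fix an integer $N\ge2$. Let $Z$ be the closed invariant set of points in $\bar X$ whose orbit has fewer than $N$ elements. Every point of $\bar X\setminus Z$ has a compact neighbourhood with $N$ pairwise disjoint translates, and countably many of these neighbourhoods cover $\bar X\setminus Z$. Intersecting them with compact sets whose union is $X$, we can write $X\setminus Z=\bigcup_{n\in\Nb}C_n$, where each $C_n$ is compact and has $N$ pairwise disjoint translates. Put
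\[
L_n=\big\{(x,t)\in\bar X\times\{0,1\}^G: t\ne0,\text{ and } g^{-1}x\in C_n\text{ whenever }t_g=1\big\}.
\]
This is a locally compact $G$-space. Note that $(x,t)\in L_n$ implies $x\in GC_n\subseteq X$.

Let $Y$ be the one-point compactification of the disjoint union of $Z$ and all of the $L_n$. Send $x\in X\cap Z$ to itself. Send $x\in X\setminus Z$ to $(x,(1_{C_n}(g^{-1}x))_{g\in G})\in L_n$, where $n$ is least such that $x\in GC_n$. This is an equivariant Borel injection, and so $Y$ is a model for $X$.

The compact $G$-space $D=Z\sqcup\bar\Nb$ has finite orbits and hence is distal. Define an equivariant Borel injection $Y\to X^+\times\{0,1\}^G\times D$ by
\[
(x,t)\mapsto(x,t,n)\ \text{ on }L_n,\qquad z\mapsto(*,0,z)\ \text{ on }Z,\qquad \infty\mapsto(*,0,\infty).
\]
Let $\nu\in M_G(Y)$. The set $\{(x,t)\in L_n:x\in C_n\}$ has $N$ disjoint translates inside $L_n$, and it contains all points of $L_n$ with $t_e=1$. Summing over $n$, we see that the image of $\nu$ gives the event $t_e=1$ measure at most $1/N$. Lemma~\ref{L-joining} therefore yields $h_{\Sigma,\nu}\le h^*_\Sigma(X^+)+H(1/N)$. By (E1) the same bound holds for $h_\Sigma(Y,G)$, and we conclude by letting $N\to\infty$.
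\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-variational}]
By \eqref{E-easy} and Proposition~\ref{P-markers} we have
\[
h^*_\Sigma(X)\le h_\Sigma(X,G)\le h^*_\Sigma(X^+).
\]
The outer terms are equal by Lemma~\ref{L-filling} in case (i) and by Lemma~\ref{L-quotients} in case (ii).
\end{proof}

When $X$ is locally compact, these two lemmas and (E1) show that the one-point compactification attains the infimum, which is the sofic counterpart of the Handel--Kitchens theorem. For a general standard $G$-space there is still a variational principle if the space is exhausted from within before models are taken.

\begin{corollary}\label{C-inner}
Let $X$ be a standard $G$-space satisfying {\rm (i)} or {\rm (ii)} of Theorem~\ref{T-variational}. Then $h^*_\Sigma(X)$ is the supremum of $h_\Sigma(X',G)$ over all invariant $\sigma$-compact sets $X'\subseteq X$.
\end{corollary}

\begin{proof}
For each such $X'$ we have $h_\Sigma(X',G)\le h^*_\Sigma((X')^+)\le h^*_\Sigma(X^+)=h^*_\Sigma(X)$. Conversely, by inner regularity every $\mu\in M_G(X)$ is concentrated on such an $X'$, and \eqref{E-easy} applies.
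\end{proof}

\section{Models of minimal entropy}\label{S-minimal}

The labels $t$ in the proof of Proposition~\ref{P-markers} can have positive entropy, since on passing to a limit they may mark only some of the visits of an orbit to $C_n$. In this section we remove this loss.

\begin{theorem}\label{T-attained}
Let $X$ be a $\sigma$-compact $G$-space. Then there are a $\sigma$-compact full set $X_0\subseteq X$ and a model $Y$ for $X_0$, neither depending on $\Sigma$, such that
\[
h_\Sigma(Y,G)=\sup_{\mu\in M_G(X)}h_{\Sigma,\mu}(X,G)
\]
for every $\Sigma$ satisfying {\rm (i)} or {\rm (ii)} of Theorem~\ref{T-variational}.
\end{theorem}

Fix a probability measure $p$ on $G$ with full support. For a bounded Borel function $f$ on a $G$-space put
\[
Pf(x)=\sum_{s\in G}p(s)f(sx),\qquad E_mf=\frac1m\sum_{j=0}^{m-1}P^jf .
\]
These operators preserve continuity. For an invariant probability measure $\mu$ and real $f$ we have
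\begin{equation}\label{E-harmonic}
\sum_{s\in G}p(s)\int|f(sx)-f(x)|^2\,d\mu(x)=2\int f\,(f-Pf)\,d\mu,
\end{equation}
so $Pf=f$ almost everywhere only if $f$ is invariant almost everywhere. By Hopf's ergodic theorem for Markov operators \cite[Chap.\ 1]{Kre85}, $E_mf$ thus converges $\mu$-almost everywhere to the conditional expectation of $f$ on the invariant sets.

\begin{lemma}\label{L-labels}
Let $C$ be a nonempty compact subset of a compact $G$-space $\bar X$. Then there are a locally compact $G$-space $L$, a continuous equivariant map $q:L\to\bar X$, a Borel function $c:L\to[0,1]$, and a $\sigma$-compact set $C'\subseteq C$ such that
\begin{enumerate}
\item[(a)] $\mu(C\setminus C')=0$ for every $\mu\in M_G(\bar X)$,
\item[(b)] $q$ has an equivariant Borel section over $GC'$,
\item[(c)] on some full subset of $L$, the map $q$ takes values in $GC$, the function $c$ is invariant, and $(q,c)$ is injective.
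\end{enumerate}
\end{lemma}

\begin{proof}
Take continuous functions $f_m:\bar X\to[0,1]$ decreasing to $1_C$, and put
\[
v_m=E_mf_m,\qquad w_k=\inf_{m\ge k}v_m .
\]
Each $v_m$ is continuous, and $Pv_m-v_m=(P^mf_m-f_m)/m\le1/m$. For $m\ge k$ we get $Pw_k\le Pv_m\le v_m+1/k$. Therefore
\begin{equation}\label{E-relations}
w_k=\min(v_k,w_{k+1}),\qquad Pw_k\le w_k+1/k .
\end{equation}

Put $C'=\{x\in C:w_1(x)>0\}$. This set is $\sigma$-compact because $w_1$ is upper semicontinuous. Let $\mu\in M_G(\bar X)$. We have $v_m\ge E_m1_C$, and $E_m1_C\ge1/m$ on $C$. Moreover $E_m1_C$ converges $\mu$-almost everywhere to the conditional expectation of $1_C$, which is positive almost everywhere on $C$. This proves (a).

Define an equivariant Borel map $\iota:\bar X\to\bar X\times\Hb^G$ by
\[
\iota(x)=\big(x,((w_k(g^{-1}x))_{k\in\Nb})_{g\in G}\big),
\]
and let $W$ be the closure of its image. Let $q:W\to\bar X$ be the first projection, and let $\hat w_k\in C(W)$ be the coordinate indexed by $e$ and $k$, so that $\hat w_k\circ\iota=w_k$. By continuity the relations \eqref{E-relations} persist on $W$:
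\[
\hat w_k=\min(v_k\circ q,\hat w_{k+1}),\qquad P\hat w_k\le\hat w_k+1/k .
\]
In particular $\hat w_k$ increases to a Borel function $c$. Iterating the first relation and passing to the limit in both, we obtain
\begin{equation}\label{E-limit}
\hat w_k=\min(w_k\circ q,\,c),\qquad Pc\le c .
\end{equation}
Let $L$ be the open invariant set of all $y\in W$ such that $\hat w_1(sy)>0$ for some $s\in G$. Then $\iota(GC')\subseteq L$, which gives (b).

Let $L'$ be the set of $y\in L$ such that $c$ is constant on the orbit of $y$. Let $\nu\in M_G(L)$. Since $Pc\le c$ and both functions have the same integral, \eqref{E-harmonic} shows that $\nu(L')=1$. By \eqref{E-limit}, a point $y\in L'$ is determined by $q(y)$ and $c(y)$. Also $c>0$ on $L'$, because $c\ge\hat w_1$.

It remains to show that the restriction $\nu'$ of $\nu$ to the invariant set $L'\setminus q^{-1}(GC)$ is zero. For $m\ge k$ we have $\hat w_k\le v_m\circ q$, and so by invariance
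\[
\int\hat w_k\,d\nu'\le\int v_m\circ q\,d\nu'=\int f_m\circ q\,d\nu' .
\]
As $m\to\infty$ the last integral tends to $\nu'(q^{-1}(C))=0$. Hence $\int c\,d\nu'=0$, and $\nu'=0$. Thus $L'\cap q^{-1}(GC)$ is a full set as required in (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-attained}]
Write $X$ as a union of nonempty compact sets $C_n$, and apply Lemma~\ref{L-labels} to each of them to get $L_n$, $q_n$, $c_n$, and $C_n'$. By (a) the $\sigma$-compact set $X_0=\bigcup_nGC_n'$ is full. Let $Y$ be the one-point compactification of $\bigsqcup_nL_n$. Applying at $x\in X_0$ the section from (b) for the least $n$ with $x\in GC'_n$, we see that $Y$ is a model for $X_0$.

Give $D=[0,1]\times\bar\Nb$ the trivial action. By (c), the map which sends $y\in L_n$ to $(q_n(y),c_n(y),n)$ and $\infty$ to $(*,0,\infty)$ restricts on a full subset of $Y$ to an equivariant Borel injection into $X^+\times D$. Lemma~\ref{L-joining} and (E1) give $h_\Sigma(Y,G)\le h^*_\Sigma(X^+)$. Under (i) or (ii) this last quantity equals $h^*_\Sigma(X)$, and the reverse inequality is \eqref{E-easy}.
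\end{proof}

For a point $x$ in a compact $G$-space let $\mathcal E_m(x)$ be the probability measure $f\mapsto E_mf(x)$. It depends continuously on $x$. If $\mu$ is ergodic then $\mathcal E_m(x)\to\mu$ for $\mu$-almost every $x$.

\begin{corollary}\label{C-converse}
Let $G$ act ergodically by measure-preserving transformations on a standard probability space $(Z,\mu)$. Suppose that $\mu$ is $\Sigma$-sofic, or that $\Sigma$ is expanding or arises from finite quotients and $h_{\Sigma,\mu}(Z,G)\ne-\infty$. Then
\[
h_{\Sigma,\mu}(Z,G)=\min_Y h_\Sigma(Y,G),
\]
where $Y$ ranges over the compact $G$-spaces carrying an invariant measure isomorphic to $\mu$.
\end{corollary}

\begin{proof}
Every such $Y$ has entropy at least $h_{\Sigma,\mu}$ by (E1). We may assume that $Z$ is a compact $G$-space. The set of $z$ such that $\mathcal E_m(sz)\to\mu$ for all $s\in G$ is invariant, Borel, and $\mu$-conull. If an invariant probability measure $\nu$ is concentrated on it, then $\nu(f)=\nu(E_mf)\to\mu(f)$ for all $f\in C(Z)$, so that $\nu=\mu$. Take a compact subset $C$ of this set with $\mu(C)>0$. Then $M_G(GC)=\{\mu\}$, and we apply Theorem~\ref{T-attained} to $GC$.
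\end{proof}

Along expanders we can also treat arbitrary Borel subsets of a finite shift.

\begin{proposition}\label{P-subshift}
Suppose that $\Sigma$ is expanding. Let $A$ be a finite set, and let $X\subseteq A^G$ be an invariant Borel set with $h^*_\Sigma(X)\ne-\infty$. Then $h^*_\Sigma(X)$ is the infimum of $h_\Sigma(X_0,G)$ over all full sets $X_0\subseteq X$.
\end{proposition}

\begin{proof}
Let $t>h^*_\Sigma(X)$. Entropy is upper semicontinuous on $M_G(A^G)$ \cite{CZ15}, so the set $K$ of invariant measures on $A^G$ with entropy at least $t$ is compact. Fix a compatible metric on $M(A^G)$, and let $C_n$ be the compact set of all $x$ such that $\mathcal E_m(x)$ has distance at least $1/n$ from every element of $K$ for all $m\ge n$. Put $X'=\bigcup_nGC_n$. An ergodic measure gives $X'$ measure one if it lies outside $K$, and measure zero otherwise. By the ergodic decomposition, $X\cap X'$ is full in $X$. As nonergodic measures have entropy $-\infty$, we have $h^*_\Sigma((X')^+)\le t$. Proposition~\ref{P-markers} then gives $h_\Sigma(X\cap X',G)\le h_\Sigma(X',G)\le t$. The reverse inequality is \eqref{E-easy}.
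\end{proof}

\section{Actions of free groups}\label{S-free}

In this section $G$ is the free group of rank two and $A=\{1,\dots,k\}$ for an integer $k\ge5$. We show that $\sigma$-compactness cannot be replaced in Theorem~\ref{T-variational} by complete metrizability.

\begin{theorem}\label{T-Polish}
There are a sofic approximation sequence $\Sigma$ for $G$ and a Polish $G$-space $X$ with a fixed point such that, for every full set $X_0\subseteq X$,
\[
\sup_{\mu\in M_G(X)}h_{\Sigma,\mu}(X,G)\le\log2+\tfrac12\log k<\log k\le h_\Sigma(X_0,G).
\]
\end{theorem}

Each term of $\Sigma$ will consist of two halves. An invariant measure on $X$ will be able to draw entropy from only one half, while every model will draw full entropy from both.

Realize $G$ as the finite-index subgroup of $\SL_2(\Zb)$ freely generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and let $F_0$ consist of these two matrices and their inverses. From now on all primes are odd. Put $Q_p=\SL_2(\Zb/p\Zb)$, and $Q_S=\prod_{p\in S}Q_p$ for a set $S$ of primes, with $G$ acting by left translation. For finite $S$ this action is transitive. By Selberg's theorem (see \cite[Sect.\ 4.4]{Lub94}) there is a $\kappa>0$, independent of the finite set $S$, such that
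\begin{equation}\label{E-Selberg}
\sum_{s\in F_0}|sB\setminus B|\ge\kappa|B|\quad\text{whenever }B\subseteq Q_S\text{ and }|B|\le|Q_S|/2 .
\end{equation}
Each $s\ne e$ acts without fixed points on $Q_p$ for all large $p$. So any sequence of finite $G$-sets admitting equivariant maps to $Q_p$, with $p\to\infty$, is a sofic approximation sequence. For a finite $G$-set $V$, an $\omega\in A^V$, and a $v\in V$, define $\omega^v\in A^G$ by $\omega^v_g=\omega(g^{-1}v)$. The map $v\mapsto\omega^v$ is equivariant.

The first lemma is a form of the rigidity of expanding profinite actions studied by Ab\'ert and Elek \cite{AE12}.

\begin{lemma}\label{L-obstruction}
Let $O$ be an invariant clopen subset of a compact $G$-space $W$, and suppose that there is a continuous equivariant map $\chi:O\to Q_q$. Let $V_i$ be a finite disjoint union of copies of $Q_{S_i}$, where $S_i$ is finite and $q\notin S_i$. If the maps $\varphi_i:V_i\to W$ are asymptotically equivariant, then $\zeta(\varphi_i^{-1}(O))\to0$.
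\end{lemma}

\begin{proof}
Let $\Gamma_i\subseteq V_i\times Q_q$ be the graph of $\chi\circ\varphi_i$, a map with domain $\varphi_i^{-1}(O)$. Asymptotic equivariance gives $|s\Gamma_i\setminus\Gamma_i|=o(|V_i|)$ for each $s\in G$. Every orbit in $V_i\times Q_q$ is a copy of $Q_{S_i\cup\{q\}}$, and at most half of it lies in $\Gamma_i$. Summing \eqref{E-Selberg} over the orbits yields $|\Gamma_i|=o(|V_i|)$.
\end{proof}

\begin{lemma}\label{L-halves}
Let $\{V_i\}$ and $\{V_i'\}$ be sofic approximation sequences consisting of finite $G$-sets with $|V_i|=|V_i'|$, such that $\{V_i\sqcup V_i'\}$ is a subsequence of $\Sigma$. Suppose that every $V_i'$ maps equivariantly to $Q_r$ for a fixed prime $r$. Let $X$ be a standard $G$-space containing $Q_r\times A^G$, and let $Y$ be a model for a full subset of $X$. If there are $\eta>0$ and a real number $t$ such that the maps into $Y$ satisfy
\[
\liminf_{i\to\infty}\frac1{|V_i|}\log N_\eta(\Map(F,\delta,V_i))\ge t
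\]
for all $F$ and $\delta$, then $h_\Sigma(Y,G)\ge\frac12(t+\log k)$.
\end{lemma}

\begin{proof}
Put $\Sigma'=\{V_i'\}$, and write $\bar v$ for the image in $Q_r$ of $v\in V'_i$. The equivariant maps $v\mapsto(\bar v,\omega^v)$ for $\omega\in A^{V_i'}$ are uniformly separated in the supremum metric, which also computes entropy \cite[Prop.\ 2.4]{KL13a}. Hence $h_{\Sigma'}(Q_r\times A^G,G)\ge\log k$. By (E1) and \eqref{E-easy} we get $h_{\Sigma'}(Y,G)\ge\log k$.

For $0<\eta'\le\eta$, concatenating an $\eta'$-separated subset of $\Map(F,\delta,V_i)$ with one of $\Map(F,\delta,V'_i)$ gives an $\eta'/2$-separated subset of $\Map(F,\delta,V_i\sqcup V_i')$. The lower limit for the first half can be added to the upper limit for the second, and the lemma follows on letting $\eta'\to0$.
\end{proof}

We now construct $\Sigma$ and $X$. The compactness argument in the construction is the one behind local-global convergence of graphs \cite{HLS14}, taken relative to a fixed process as in Seward's weak containment of joinings \cite{Sew16}.

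Partition the primes into infinite sets $R_0,R_1,R_2,\dots$, and write $R_0=\{r_1,r_2,\dots\}$. For $n\ge1$ and $p\in R_n$ put
\[
T_p=\{p\}\cup\bigcup_{m\ge1,\ m\ne n}R_m,\qquad\Omega_p=Q_{T_p}\times A^G .
\]
Give $\Omega_p$ the product of the Haar measure and the uniform Bernoulli measure. A Borel map $\theta:\Omega_p\to\Hb$ determines an equivariant map $\tilde\theta:\Omega_p\to\Hb^G$ by $\tilde\theta(u)_g=\theta(g^{-1}u)$. Let $\lambda_\theta$ be the distribution of $(\omega_e,\tilde\theta(z,\omega))$ for random $(z,\omega)\in\Omega_p$. Fix a compatible metric on the compact space $M(A\times\Hb^G)$, and let $J_p$ be the closure of the set of all $\lambda_\theta$. By compactness of the Hausdorff metric, for each $n\ge1$ we can choose an infinite set $P_n\subseteq R_n$ such that $J_p$ converges as $p\to\infty$ in $P_n$.

Let $p\in P_n$. Locally constant maps are dense for convergence in measure, so there is a finite set $\Theta_p$ of locally constant maps $\theta$ for which the measures $\lambda_\theta$ are $1/p$-dense in $J_p$. For all large enough finite sets $S\subseteq T_p$, these maps depend on $z$ only through its image in $Q_S$. Let $V$ be a disjoint union of copies of such a $Q_S$, and write $\bar v\in Q_S$ for the point corresponding to $v\in V$. For $\theta\in\Theta_p$ and $\omega\in A^V$ define an equivariant map $\varphi_{\theta,\omega}:V\to\Hb^G$ by
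\[
\varphi_{\theta,\omega}(v)=\tilde\theta(\bar v,\omega^v).
\]
Let $\lambda_{\theta,S}$ be the distribution of $(\omega(v),\varphi_{\theta,\omega}(v))$ for uniformly random $(v,\omega)\in V\times A^V$. It does not depend on the number of copies. As $S$ increases to $T_p$, each finite subset of $G$ eventually injects into $Q_S$, and then the corresponding coordinates of $\omega^v$ are uniform, mutually independent, and independent of $\bar v$. Hence $\lambda_{\theta,S}\to\lambda_\theta$. Choose a finite set $S_p\subseteq T_p$ containing $p$ such that $\lambda_{\theta,S_p}$ is defined and lies within $1/p$ of $\lambda_\theta$ for all $\theta\in\Theta_p$.

Still for $p\in P_n$, let $V_p$ and $V_p'$ be disjoint unions of copies of $Q_{S_p}$ and $Q_{\{p,r_n\}}$, respectively, with $|V_p|=|V'_p|$. Let $\Sigma$ be the sequence $\{V_p\sqcup V'_p\}$, indexed by $p\in\bigcup_{n\geq1}P_n$ in increasing order. Finally, define countable discrete $G$-spaces $D_0=\bigsqcup_{r\in R_0}Q_r$ and $D_n=\bigsqcup_{p\in P_n}Q_p$ for $n\ge1$, and put
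\[
Z=D_0\sqcup\prod_{n\ge1}D_n,\qquad X=(Z\times A^G)\sqcup\{*\}.
\]
Then $X$ is a Polish $G$-space with a fixed point.

\begin{lemma}\label{L-upper}
Every $\mu\in M_G(X)$ satisfies $h_{\Sigma,\mu}(X,G)\le\log2+\frac12\log k$.
\end{lemma}

\begin{proof}
Replacing each $D_n$, $n\geq0$, by its one-point compactification gives a compact distal $G$-space $\bar Z\supseteq Z$ and a compact $G$-space $\bar X\supseteq X$. For $q\in R_0$ let $O_q\subseteq\bar X$ be the set where the $\bar Z$-coordinate lies in $Q_q\subseteq D_0$. For $q\in P_m$ let $O_q$ be the set where the $\bar Z$-coordinate lies in the product and has its $m$th entry in $Q_q$. Each $O_q$ is invariant and clopen and maps continuously and equivariantly to $Q_q$. For every $m\ge1$, the sets $O_q$ with $q\in R_0\cup P_m$ cover $X\setminus\{*\}$.

We may assume that $\mu$ has a microstate sequence along a subsequence of $\Sigma$. Write $n(p)$ for the $n$ with $p\in P_n$. Passing to a further subsequence, we may assume that $n(p)$ is constant or tends to infinity, and that the empirical measures of the restrictions to $V_p$ and $V_p'$ converge to $\mu_1$ and $\mu_2$. Since $\mu_1+\mu_2=2\mu$, both are concentrated on $X$.

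Suppose that $n(p)$ is constantly $n$. Then each $q\in R_0\cup P_n$ eventually lies outside $S_p$, so $\mu_1(O_q)=0$ by Lemma~\ref{L-obstruction}. Hence $\mu_1$ is the point mass at $*$. Suppose instead that $n(p)\to\infty$. Then each $q\in R_0\cup P_1$ eventually lies outside $\{p,r_{n(p)}\}$, and in the same way $\mu_2$ is the point mass at $*$. In both cases $\mu(\{*\})\ge1/2$.

Embed $X$ into $(A\cup\{0\})^G\times\bar Z^+$ by $(z,\omega)\mapsto(\omega,z)$ and $*\mapsto(0,*)$. The coordinate at $e$ is $0$ with probability at least $1/2$, so its Shannon entropy is at most $\log2+\frac12\log k$. Now apply Lemma~\ref{L-joining}, with a single point as the first factor.
\end{proof}

\begin{lemma}\label{L-lower}
If $Y$ is a model for a full set $X_0\subseteq X$, then $h_\Sigma(Y,G)\ge\log k$.
\end{lemma}

\begin{proof}
Regard $Y$ as a closed invariant subset of $\Hb^G$, and let $\pi:X_0\to Y$ be an equivariant Borel injection. Fix $0<\eps<1/10$ and a dense sequence $b_1,b_2,\dots$ in the real continuous functions on $\Hb^G$.

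For $x=(x_m)\in\prod_{m\ge1}P_m$ let $\mu_x\in M_G(X)$ be the product of the Haar measure on $\prod_mQ_{x_m}\subseteq Z$ and the uniform Bernoulli measure. Let $\Lambda_j$ be the set of all $x$ for which
\[
\int|b_j(\pi(z,\omega))-\omega_e|\,d\mu_x(z,\omega)<\eps .
\]
As $\pi$ is injective, $\omega_e$ is a bounded Borel function of $\pi(z,\omega)$, and so every $x$ lies in some $\Lambda_j$. It follows that $\{x_n:x\in\Lambda_n\}$ is infinite for some $n$. Indeed otherwise we could choose each entry $x_j$ so as to ensure that $x\notin\Lambda_j$. Fix such an $n$ and put $b=b_n$.

Let $x\in\Lambda_n$ and $p=x_n$. All entries of $x$ lie in $T_p$, so coordinate projection is a factor map from $\Omega_p$ onto $(X,\mu_x)$. Its composition with $\pi$ is almost everywhere of the form $\tilde\theta$. Thus for infinitely many $p\in P_n$ the set $J_p$ contains a measure $\lambda$ with
\begin{equation}\label{E-closed}
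\lambda(A\times Y)=1,\qquad\int|b(y)-a|\,d\lambda(a,y)\le\eps .
\end{equation}
These are closed conditions, so the Hausdorff limit of the $J_p$ along $P_n$ also contains a measure $\lambda$ satisfying \eqref{E-closed}. By construction we can choose $\theta_p\in\Theta_p$ such that $\lambda_{\theta_p,S_p}\to\lambda$ as $p\to\infty$ in $P_n$.

For $p\in P_n$, $\omega\in A^{V_p}$, and $v\in V_p$, let $\psi_{p,\omega}(v)$ be a point of $Y$ nearest to $\varphi_{\theta_p,\omega}(v)$. Take $\omega$ uniformly at random, and write $\|\cdot\|_1$ for the $L^1(\zeta)$ norm. By \eqref{E-closed} the expectation of $\rho_1(\psi_{p,\omega},\varphi_{\theta_p,\omega})$ tends to zero. The maps $\varphi_{\theta_p,\omega}$ are equivariant, so by uniform continuity the expectation of $\rho_1(\psi_{p,\omega}\circ s,s\psi_{p,\omega})$ tends to zero for each $s\in G$. Likewise the upper limit of the expectation of $\|b\circ\psi_{p,\omega}-\omega\|_1$ is at most $\eps$. By Markov's inequality, given $F$ and $\delta$, for all large $p\in P_n$ at least a third of the $\omega\in A^{V_p}$ satisfy
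\[
\psi_{p,\omega}\in\Map(F,\delta,V_p),\qquad\|b\circ\psi_{p,\omega}-\omega\|_1<2\eps .
\]

Choose $\eta>0$ such that $\rho_1(\psi,\psi')<\eta$ implies $\|b\circ\psi-b\circ\psi'\|_1<\eps$. If $\omega$ and $\omega'$ are as above and $\rho_1(\psi_{p,\omega},\psi_{p,\omega'})<\eta$, then they differ at fewer than $5\eps|V_p|$ points. For a given $\omega$ there are at most $e^{H(5\eps)|V_p|}k^{5\eps|V_p|}$ such $\omega'$. Therefore
\[
\liminf_{P_n\ni p\to\infty}\frac1{|V_p|}\log N_\eta(\Map(F,\delta,V_p))\ge(1-5\eps)\log k-H(5\eps)
\]
for all $F$ and $\delta$. Lemma~\ref{L-halves}, with $r=r_n$, now gives
\[
h_\Sigma(Y,G)\ge\log k-\tfrac12\big(5\eps\log k+H(5\eps)\big),
\]
and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Polish}]
The outer inequalities are Lemmas~\ref{L-upper} and \ref{L-lower}. The middle one holds because $k>4$.
\end{proof}

Our last example shows that, for general $\Sigma$, condition (i) of Theorem~\ref{T-variational} cannot be weakened to the existence of a measure with nonnegative entropy, even when the space is locally compact.

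\begin{example}\label{Ex-proviso}
Let $X=(Q_3\times A^G)\sqcup\bigsqcup_{p\ge5}Q_p$. For each prime $p\ge7$ let $V'_p=Q_{\{3,p\}}$, and let $V_p$ consist of $|Q_3|$ copies of $Q_p$. Let $\Sigma$ alternate between the sets $Q_{\{5,p\}}$ and $V_p\sqcup V_p'$.

Suppose that $\mu\in M_G(X)$ has a microstate sequence along a subsequence of $\Sigma$, with values in the one-point compactification of $X$. This subsequence cannot contain infinitely many terms $V_p\sqcup V'_p$. Otherwise a limit of the empirical measures on $V_p$ would be a probability measure dominated by $2\mu$ which, by Lemma~\ref{L-obstruction}, vanishes on each of the pieces of $X$. The same lemma applied to the terms $Q_{\{5,p\}}$ then shows that $\mu$ is the uniform measure on $Q_5$. This measure has entropy zero, and so $h^*_\Sigma(X)=0$.

On the other hand, a model $Y$ for a full subset of $X$ contains copies of all of the finite orbits $Q_p$ with $p\ge5$. Hence there are equivariant maps $V_p\to Y$, and Lemma~\ref{L-halves} with $t=0$ and $r=3$ gives $h_\Sigma(Y,G)\ge\frac12\log k$.
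\end{example}

Both counterexamples rely on sofic approximations with two dissimilar halves. For the sequences in (ii) of Theorem~\ref{T-variational} we have no counterexample, and beyond $\sigma$-compact spaces we have proved only Corollary~\ref{C-inner} and Proposition~\ref{P-subshift}. This leaves the following.

\begin{problem}
Suppose that $\Sigma$ is expanding or arises from finite quotients, and let $X$ be a standard $G$-space with $h^*_\Sigma(X)\ne-\infty$. Is $h^*_\Sigma(X)$ the infimum of $h_\Sigma(X_0,G)$ over all full sets $X_0\subseteq X$? When $X$ is $\sigma$-compact, can one take $X_0=X$ in Theorem~\ref{T-attained}?
\end{problem}

\end{document}
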